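\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,enumitem,hyperref}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\wi}{\mathrm W_{\mathrm I}}
\newcommand{\wii}{\mathrm W_{\mathrm{II}}}
\newcommand{\wiii}{\mathrm W_{\mathrm{III}}}
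\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Proj}{Proj}

\title{Wall crossing for weighted stable elliptic surfaces via the base curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J10, 14J27, 14D23, 14E30}

\begin{document}

\begin{abstract}
Ascher and Bejleri proved that the moduli spaces of stable elliptic surfaces with a section and weighted fibers are related by reduction morphisms, and their universal families by divisorial contractions and flips. We give a short proof. The Weierstrass equation splits the log canonical ring of a degeneration into pieces that live on the base curve. This gives one formula for the stable model at every weight, from which we read off the walls, the contractions and the flips. The reduction morphisms come from semipositivity, by an argument that works in any dimension.
\end{abstract}

\maketitle

\section{Introduction}

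Hassett's spaces $\Mbar_{g,\cA}$ of weighted pointed curves depend on the weight vector $\cA$ through a wall and chamber structure, and lowering the weights induces morphisms between them \cite{Has03}. Ascher and Bejleri established the same picture for elliptic surfaces with a section and weighted fibers \cite{AB21}. The purpose of this paper is to give a simpler proof of their main theorem.

Fix a minimal Weierstrass fibration with $r$ marked fibers over a curve of genus $g$, defined over a finitely generated extension of $\C$. It serves as the generic member of the moduli space. A weight vector $\cA=(a_1,\dots,a_r)\in(\Q\cap[0,1])^r$ is \emph{admissible} if $2g-2+\sum a_i>0$. Let $\cE_\cA$ be the normalized stack of $\cA$-stable limits of the fibration, and let $\cU_\cA$ be its universal surface (Definition \ref{def:moduli}). The \emph{walls} are the hyperplanes
\begin{equation}\label{eq:walls}
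\sum_{i\in I}a_i=c,\qquad \emptyset\ne I\subset\{1,\dots,r\},\qquad
c\in\left\{0,\tfrac16,\tfrac14,\tfrac13,\tfrac12,\tfrac23,\tfrac34,\tfrac56,1\right\}.
\end{equation}
They divide the admissible weights into finitely many relatively open convex \emph{cells}. The cells of dimension $r$ are the \emph{chambers}.

\begin{theorem}[{\cite[Theorem 1.5]{AB21}}]\label{thm:main}
Let $\cA$ and $\cB$ be admissible. Then $\cE_\cA$ and $\cE_\cB$ are proper Deligne--Mumford stacks, and the following hold.
\begin{enumerate}
\item If $\cA$ and $\cB$ lie in the same chamber, or more generally in the same cell, then $\cU_\cA\to\cE_\cA$ is isomorphic to $\cU_\cB\to\cE_\cB$.
\item If $\cA\le\cB$, there are a morphism $\rho$ and a birational map $\cU_\cB\dashrightarrow\rho^*\cU_\cA$ that form a commutative diagram with Hassett's reduction morphism:
\[
\xymatrix{\cU_\cB\ar[r]\ar@{-->}[d]&\cE_\cB\ar[r]\ar[d]^\rho&\Mbar_{g,\cB}\ar[d]\\
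\cU_\cA\ar[r]&\cE_\cA\ar[r]&\Mbar_{g,\cA}.}
\]
\item This birational map is a composition of explicit steps, one for each point at which the segment from $\cB$ to $\cA$ changes cell (see Theorem \ref{thm:steps}). A nontrivial step across a wall with $0<c<1$ (types $\wi$ and $\wiii$) is a divisorial contraction. A nontrivial step across a wall with $c=1$ (type $\wii$) is the log flip of components of the section, provided that no whole component of a surface collapses there.
\end{enumerate}
\end{theorem}

\begin{remark}
The formulation differs from that of \cite{AB21} in three respects.
\begin{enumerate}[label=(\alph*)]
\item The space $\cE_{v,\cA}$ of \cite{AB21} is a disjoint union of spaces $\cE_\cA$. Both the volume $v$ and the set of components depend on the weights, so we follow one generic member at a time, as in \cite{ABIP23,MZ23}.
\item The log canonical divisor has degree $2g-2+\sum a_i$ on the section. So admissibility holds whenever there is an $\cA$-stable elliptic surface with a section. For smaller weights see Remark \ref{rem:small}.
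\item The proviso in (3) is necessary. When smooth marked fibers collide, a product $\PP^1\times E$ appears, and it collapses onto $E$ when their total weight drops to one. Such a wall has both types $\wii$ and $\wiii$, and Theorem \ref{thm:steps} covers it too.
\end{enumerate}
The list of walls in \cite[Theorem 6.3]{AB21} also allows finitely many walls whose equations are not given. The theorem shows that no walls beyond \eqref{eq:walls} are needed.
\end{remark}

The proof rests on two observations. First, if a log pluricanonical form is expanded in the Weierstrass monomials $1,x,y,x^2,\dots$, then the weights impose a separate condition on each coefficient. The coefficients are sections of log canonical divisors on the base curve, whose Zariski decompositions can be written down by hand. The result is a formula for the stable model (Theorem \ref{thm:formula}).

Second, after an alteration of the base, the log pluricanonical forms of weight $\cA$ form a nef subbundle of those of weight $\cB$. Along a fiber of the alteration the larger bundle is trivial, and a nef subbundle of a trivial bundle is constant. So the $\cA$-stable family descends (Theorem \ref{thm:descent}).

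The minimal model program is used only through the existence of log canonical models of surfaces and the foundations of the moduli of stable pairs. Both are needed to state the theorem.

\subsection{An example}
To a rational tail $Z$ of a degenerate base curve we attach its total weight $a_Z$ and a number $\mu_Z$, which is $1/12$ for each nodal fiber that moves onto $Z$. The section over $Z$ is flipped at $a_Z=1$, and the surface over $Z$ collapses at $a_Z+\mu_Z=1$. If $Z$ carries two nodal fibers of weight $\alpha$, then $a_Z=2\alpha$ and $\mu_Z=1/6$. This gives the walls $\alpha=1/2$ and $\alpha=5/12$ of \cite[Section 1.1]{AB21}.

\subsection{Previous results}
La Nave \cite{LN02} computed stable limits of elliptic surfaces starting from the twisted stable maps of Abramovich and Vistoli \cite{AV00,AV02}, and he found the flip in (3). We keep his starting point. The proof in \cite{AB21} combines his flip with a classification of fibers \cite{AB17}, a vanishing theorem proved by a case analysis of the limit surfaces, and an appendix by Inchiostro that excludes other flips. We use none of these. Inchiostro \cite{Inc20} later allowed a weight on the section and simplified the vanishing theorem.

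Wall crossing for general stable pairs is due to Ascher, Bejleri, Inchiostro and Patakfalvi \cite{ABIP23} in the klt case, and to Meng and Zhuang \cite{MZ23} in the log canonical case needed here. Meng and Zhuang obtain reduction morphisms by developing a minimal model program for families over a normal base. Theorem \ref{thm:descent} replaces that step. The general results do not give the equations of the walls or the description in (3). When the section has a very small weight, Inchiostro and Zhao \cite{IZ25}, building on \cite{ISZ25}, describe the stable limits through the canonical bundle formula. Their divisor on the base curve corresponds to our $P(1)$. A section of weight one requires all the divisors $P(s)$, $0\le s\le1$, of Section \ref{sec:curve}.

The splitting by Weierstrass monomials is classical \cite{Mir89}. Describing a variety by an interval of divisors on a curve is familiar from torus actions of complexity one \cite{IS11}. The combination of semipositivity with a map to a Grassmannian goes back to Koll\'ar \cite{Kol90}.

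\subsection{Outline}
Section \ref{sec:prelim} lists the results we quote and defines the moduli spaces. Section \ref{sec:models} proves the formula. Section \ref{sec:stable} deduces the walls and the stable limits. Section \ref{sec:reduction} proves parts (1) and (2) of Theorem \ref{thm:main}, and Section \ref{sec:flips} proves part (3). Invariance of log plurigenera is not needed for the proof; we recall its known short derivation in Appendix \ref{app}.

\section{Stable pairs and elliptic surfaces}\label{sec:prelim}

We work over $\C$. Throughout, $T$ is a normal variety with function field $k$. An \emph{alteration} of $T$ is a proper, surjective, generically finite morphism to $T$ from a normal variety. The integer $m$ is always sufficiently divisible.

\subsection{Stable families}
Let $\pi:X\to T$ be flat and projective. Let $\Delta\ge0$ be a $\Q$-divisor whose support contains no generic point and no codimension one singular point of a fiber. The family $(X,\Delta)\to T$ is \emph{locally stable} if $K_{X/T}+\Delta$ is $\Q$-Cartier and the fibers are semi-log canonical (slc). It is \emph{stable} if moreover $K_{X/T}+\Delta$ is $\pi$-ample. If the generic fiber of such a family is normal, then so is $X$. We quote the following facts.

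\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} If $T$ is regular of dimension one and the family is locally stable, then $(X,\Delta+X_t)$ is slc for each closed point $t$. Over any normal $T$, stability can be tested on discrete valuation rings, and hence after an alteration \cite[2.3 and 4.7]{Kol23}.
\item\label{F2} Stable pairs with given dimension, volume and coefficients form a proper Deligne--Mumford stack \cite{KP17,Kol23}. Thus a stable pair over $k$ extends to a stable family over some alteration of $T$, and an isomorphism between the generic fibers of two stable families extends uniquely.
\item\label{F3} For a stable family over a smooth projective curve, $\pi_*\cO_X(m(K_{X/T}+\Delta))$ is nef whenever $m(K_{X/T}+\Delta)$ is Cartier and $\pi$-generated \cite[Theorem 1.11]{Fuj18}.
\item\label{F4} Let $C\to T$ be a generically smooth family of nodal curves. Let $D$ be a sum of disjoint sections of the smooth locus with weights in $[0,1]$, such that $K_{C/T}+D$ has positive degree. Then there is a contraction $\psi:C\to C'$ onto a stable family $(C',\psi_*D)$, and $K_{C/T}+D-\psi^*(K_{C'/T}+\psi_*D)$ is effective and exceptional. For admissible $\cA\le\cB$ there is a reduction morphism $\Mbar_{g,\cB}\to\Mbar_{g,\cA}$, where points of weight zero are forgotten \cite[Sections 3 and 4]{Has03}.
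\item\label{F5} The stack of $n$-pointed twisted stable maps to $\Mbar_{1,1}$ of given genus and degree is proper \cite[Theorem 1.4.1]{AV02}.
\end{enumerate}

We use Zariski's main theorem in the following form.

\begin{lemma}\label{lem:zmt}
Let $V\dashrightarrow V'$ be a rational map of varieties proper over $T$, with $V$ normal. Let $W\to V$ be a proper surjection from a variety. If the composite $W\dashrightarrow V'$ is a morphism that contracts every curve contracted by $W\to V$, then $V\dashrightarrow V'$ is a morphism.
\end{lemma}
\begin{proof}
The image of $W$ in $V\times_TV'$ is finite and birational over $V$.
\end{proof}

On birational families we define all relative canonical divisors by the same rational form. We compare $\Q$-Cartier divisors by pulling them back to a common normal model, and omit these pullbacks from the notation.

\begin{lemma}\label{lem:poles}
Let $\pi:(X,\Delta)\to T$ and $\pi':(X',\Delta')\to T$ be locally stable, with normal birational generic fibers. Put $H=K_{X/T}+\Delta$ and $H'=K_{X'/T}+\Delta'$.
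\begin{enumerate}[label=(\alph*)]
\item If $E\subset X'$ is a prime divisor that does not dominate $T$, then $\ord_E(H-H')\le0$.
\item If $H^0(X'_k,mH')\subset H^0(X_k,mH)$, then $\pi'_*\cO(mH')=\pi_*\cO(mH)\cap H^0(X'_k,mH')$.
\end{enumerate}
\end{lemma}
\begin{proof}
Localize $T$ at the codimension one point $t$ below $E$. Since $E$ has multiplicity one in $X'_t$, the number $\ord_E(H'-H)$ is the log discrepancy of $E$ for $(X,\Delta+X_t)$. It is nonnegative by \ref{F1}. Applying (a) in both directions, we see that an element of $H^0(X'_k,mH')$ extends over $X'$ if and only if it extends over $X$. This is (b).
\end{proof}

\subsection{Weighted stable elliptic surfaces}
Let $Y\to C_k$ be a minimal Weierstrass fibration with smooth generic fiber, over a smooth projective curve of genus $g$ over $k$. Let $S$ be its section, and let $F_1,\dots,F_r$ be the fibers over distinct $k$-points $p_1,\dots,p_r$.

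Let $R_m(\cA)$ be the space of sections of $m(K_Y+S+\sum a_iF_i)$ that, as $m$-canonical forms, have a pole of order at most $m$ along every exceptional divisor over $Y$. The \emph{log canonical model} of $(Y,S+\sum a_iF_i)$ is $X_{\cA,k}=\Proj\bigoplus_m R_m(\cA)$. Its boundary $\Delta_\cA$ is the strict transform of $S+\sum a_iF_i$ plus the reduced divisor that is exceptional over $Y$. For admissible $\cA$ it is a surface fibered over $C_k$, as we will see in Lemma \ref{lem:split} and Proposition \ref{prop:fibration}.

Let $\cH_\cA$ be the stack of triples consisting of a stable surface pair, a curve in $\Mbar_{g,\cA}$, and a morphism from the surface to the curve. By \ref{F2} and the existence of Hom schemes, it is a separated Deligne--Mumford stack, locally of finite type.

\begin{definition}\label{def:moduli}
The stack $\cE_\cA$ is the normalization of the closure in $\cH_\cA$ of the point given by $(X_{\cA,k},\Delta_\cA)\to(C_k,\sum a_ip_i)$.
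\end{definition}

\begin{definition}
An admissible $\cA$ is \emph{realized over $T$} if $(X_{\cA,k},\Delta_\cA)$ and $(C_k,\sum a_ip_i)$ extend to stable families over $T$. We denote these families by $X_\cA$ and $C_\cA$, and put $H_\cA=K_{X_\cA/T}+\Delta_\cA$.
\end{definition}

By \ref{F2}, any finite set of admissible weight vectors is realized over some alteration of $T$.

\section{Log canonical models of elliptic surfaces}\label{sec:models}

\subsection{The twisted model}
After an alteration, we add marked fibers $F_{r+1},\dots,F_n$ of weight zero so that every cuspidal fiber is marked. Let $z$ be a local coordinate at $p_i$, and write $Y$ near $F_i$ as $y_0^2=x_0^3+\alpha x_0+\beta$. Put
\[
\mu_i=\min\left(\tfrac14\ord_{p_i}\alpha,\ \tfrac16\ord_{p_i}\beta\right).
\]
The substitutions $x_0=z^{2\mu_i}x$ and $y_0=z^{3\mu_i}y$ turn $Y$ into a family of stable elliptic curves over a root stack of $C_k$, whose index at $p_i$ is the denominator of $\mu_i$. This is a twisted stable map to $\Mbar_{1,1}$. By \ref{F5}, after a further alteration it extends to a family of stable elliptic curves $\cX\to\cC$ over a twisted curve $\cC\to T$. We call the map of coarse spaces $f:X\to C$ the \emph{twisted model}. In this section we assume that it exists over $T$.

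Let $E_i\subset X$ be the reduced preimage of the section $p_i$. Let $\lambda$ be the Hodge bundle on $\cC$, also viewed as a $\Q$-divisor class on $C$, and put $\omega=K_{C/T}+\sum_{i=1}^n p_i$. The pair $(X,S+\sum E_i)$ is locally a finite quotient of a family of pointed nodal curves over a family of pointed nodal curves. Hence it is locally stable over $T$ (compare \cite{AV00}), and
\[
H:=K_{X/T}+S+\sum E_i\ \sim_\Q\ f^*(\omega+\lambda)+S .
\]

The Weierstrass coordinates $x$ and $y$ are global sections of $2(S+f^*\lambda)$ and $3(S+f^*\lambda)$ on $\cX$. Let $S'$ be one half of the divisor of $x$. Then $S'\sim_\Q S+f^*\lambda$, and $S'$ is disjoint from $S$. For $l=0,2,3,\dots$, let $\varphi_l$ be the monomial $x^iy^e$ with $2i+3e=l$ and $e\le1$. These monomials split the direct image of $\cO(mS)$ \cite[II.4.3]{Mir89}, so
\begin{equation}\label{eq:split}
H^0(X,mH)=\bigoplus_{0\le l\le m,\ l\ne1}H^0\big(\cC,\,m(\omega+s\lambda)\big)\,\varphi_l,
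\qquad\text{where } s=1-l/m.
\end{equation}
The summand of index $l$ vanishes to order $ms$ along $S$. From now on $s$ denotes a rational number in $[0,1]$.

\begin{lemma}\label{lem:split}
The space $R_m(\cA)$ consists of the sections $\sum\sigma_l\varphi_l$ of $mH$ on $X_k$ such that
\[
\ord_{p_i}\sigma_l\ge m(1-a_i-s\mu_i)\quad\text{for all $i$ and $l$.}
\]
Here $s=1-l/m$ and $\ord_{p_i}z=1$. If $\cA$ is admissible, then $X_{\cA,k}$ is a surface.
\end{lemma}
\begin{proof}
The surfaces $X_k$ and $Y$ agree away from the $p_i$, and $(X_k,S+\sum E_i)$ is log canonical. So $R_m(\cA)$ consists of the sections of $mH$ with a pole of order at most $ma_i$ along each $F_i$. Near $p_i$ a section of $mH$ is a form
\[
\sum_l\sigma_l\,\varphi_l(x,y)\Big(\frac{dx}{y}\wedge\frac{dz}{z}\Big)^m
=\sum_l\sigma_l\,z^{(m-l)\mu_i-m}\,\varphi_l(x_0,y_0)\Big(\frac{dx_0}{y_0}\wedge dz\Big)^m .
\]
The last factor generates $mK_Y$, and the $\varphi_l(x_0,y_0)$ are linearly independent on the integral curve $F_i$. So the condition along $F_i$ applies to each term separately, which gives the inequalities. Each $\sigma_l$ ranges over the sections of a divisor of degree at least $m(2g-2+\sum a_i)-n$ on $C_k$. Hence $\dim R_m(\cA)$ grows quadratically.
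\end{proof}

\subsection{Zariski decomposition on the base curve}\label{sec:curve}
Fix an admissible $\cA$ and a closed point $t\in T$. A \emph{tail} of $C_t$ is either a marked point, or a connected subcurve of arithmetic genus zero that meets the rest of $C_t$ in exactly one node. In the second case the component of the tail through that node is its \emph{root}, and the tail is \emph{attached to} the other component through the node. A marked point is attached to the component containing it. For a tail $Z$ put
\[
a_Z=\sum_{p_i\in Z}a_i,\qquad \mu_Z=\deg(\lambda|_Z)+\sum_{p_i\in Z}\mu_i,\qquad w_Z(s)=a_Z+s\mu_Z ,
\]
where the degree is zero if $Z$ is a point. We have $\mu_Z\ge0$ and
\begin{equation}\label{eq:age}
\mu_Z\in\tfrac14\Z\cup\tfrac16\Z .
\end{equation}
This is clear for a point. For a subcurve, $\mu_Z$ is the degree on $Z$ of the line bundle $\lambda(\sum\mu_ip_i)$ on $\cC$, on which the stabilizers of the markings act trivially. By Riemann--Roch for twisted curves, its class modulo $\Z$ is the age at the attaching node. The stabilizer of that node has order dividing $4$ or $6$.

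Call $Z$ \emph{light at $s$} if $w_Z(s)<1$. \emph{Two light tails that meet are nested.} Otherwise they would cover $C_t$, giving $g=0$ and $\sum a_i<2$.

\'Etale locally at $t$, each tail defines an effective Cartier divisor $[Z]$ on $C$. For $Z=p_i$ it is the section. For a subcurve, write $C$ as $uu'=\tau$ at the attaching node, with $\tau\in\cO_T$ and $u=0$ on $Z$. Then $[Z]$ is given by $u=0$ at this node and by $\tau=0$ along the rest of $Z$. It has degree $1$ on the component to which $Z$ is attached, degree $-1$ on the root, and degree $0$ on the other components. Writing $c_+=\max(c,0)$, set
\[
N(s)=\sum_Z\big(1-w_Z(s)\big)_+[Z],\qquad P(s)=\omega+s\lambda-N(s).
\]
The tails of a nearby fiber are the markings and the tails of $C_t$ whose attaching nodes persist. So these local definitions glue over $T$.

Let $v$ be a component of $C_t$, of geometric genus $g_v$. Put $\lambda_v=\lambda\cdot v$ and $d_v(s)=P(s)\cdot v$. For a marking or a branch of a node $q$ on $v$, put $w_q=w_Z$ if a tail $Z$ is attached to $v$ at $q$, and $w_q=1$ otherwise.

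\begin{lemma}\label{lem:curve}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $v$ lies in a tail that is light at $s$, then $d_v(s)=0$. Otherwise
\begin{equation}\label{eq:degree}
d_v(s)=2g_v-2+s\lambda_v+\sum_q\min(1,w_q(s))\ \ge\ 0 .
\end{equation}
In particular, the continuous function $d_v$ is nondecreasing in $s$ and in the weights.
\item A section of $m(\omega+s\lambda)$ satisfies the inequalities of Lemma \ref{lem:split} if and only if its divisor is at least $mN(s)$.
\item The divisor $P(s)$ is semiample over $T$, and $P(0)$ is the pullback of $K_{C_\cA/T}+\sum a_ip_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $v$ lies in a light tail, then it is the root of a unique light tail $Z$. The light tails attached to $v$ are those at its other special points $q$, and $w_Z=s\lambda_v+\sum w_q$. Hence
\[
d_v=-2+1+s\lambda_v+\sum w_q+(1-w_Z)=0 .
\]
Otherwise the equality in \eqref{eq:degree} is immediate. Let $h$ be the number of points with $w_q\ge1$. If $2g_v+h\ge2$, then $d_v\ge0$. If $g_v=0$ and either $h=0$, or $h=1$ and that point is a marking, then $g=0$ and $d_v\ge\sum a_i-2>0$. In the remaining case $v$ is the root of a tail $Z$, and $d_v=w_Z-1\ge0$.

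(b), (c) Let $N'$ be the part of $N(s)$ that does not dominate $T$. Then
\begin{equation}\label{eq:zariski}
K_{C/T}+\sum\min(1,a_i+s\mu_i)\,p_i+s\lambda=P(s)+N'.
\end{equation}
By (a), the divisor $P(s)$ is nef over $T$ and has degree zero on every fiber component in $N'$. These components do not fill a fiber, since $P(s)$ has positive total degree. So \eqref{eq:zariski} is the Zariski decomposition over each codimension one point of $T$. In particular, every effective $\Q$-divisor equivalent to the left side contains $N'$, which proves (b).

\'Etale locally on $T$, the class $12\lambda$ is represented by a general fiber of the $j$-map $C\to\PP^1$. This fiber consists of disjoint sections that miss the nodes and the markings. So \ref{F4} gives a Zariski decomposition of the left side of \eqref{eq:zariski} with semiample positive part. Uniqueness of the decomposition proves (c).
\end{proof}

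\subsection{A formula for the stable model}
Suppose that $\cA$ is realized over $T$. Let $W$ be a normal variety with proper birational morphisms to $X$ and $X_\cA$. On $W$ put
\[
M=H-H_\cA,\qquad G_s=\big(sS+f^*N(s)-M\big)+(1-s)S' .
\]
Since $S'\sim_\Q S+f^*\lambda$, we have
\begin{equation}\label{eq:G}
H_\cA\sim_\Q f^*P(s)+G_s\qquad\text{for every }s.
\end{equation}

\begin{theorem}\label{thm:formula}
For every prime divisor $E$ over $W$,
\begin{equation}\label{eq:formula}
\ord_EM=\min_{0\le s\le1}\ \ord_E\big(sS+f^*N(s)\big).
\end{equation}
Moreover $G_s\ge(1-s)S'$, and the effective divisors $G_s$ have no common point.
\end{theorem}
\begin{proof}
We may assume that $T$ is affine. By Lemmas \ref{lem:poles}(b), \ref{lem:split} and \ref{lem:curve}(b), the space $H^0(mH_\cA)$ consists of the sums $\sum\sigma_l\varphi_l$ in \eqref{eq:split} such that each $\sigma_l$ vanishes along $mN(s)$. These sections generate $mH_\cA$. So $m\ord_EM$ is the least of their orders along $E$, as sections of $mH$. This gives the inequality $\ge$ in \eqref{eq:formula}.

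Given $s$, choose $m$ so that $l=m(1-s)$ is even and $mP(s)$ is globally generated. Let $\sigma_l$ have divisor $mN(s)+D$, where $D\in|mP(s)|$ does not contain the center of $E$. The section $\sigma_lx^{l/2}$ shows that
\[
\ord_EM\le\ord_E\big(sS+f^*N(s)+(1-s)S'\big).
\]
If $\ord_ES'=0$, this proves \eqref{eq:formula}. If $\ord_ES'>0$, then $\ord_ES=0$. The minimum in \eqref{eq:formula} is then attained at $s=1$, where the term $(1-s)S'$ disappears, and \eqref{eq:formula} follows again.

In both cases $\ord_EG_s=0$ for some $s$. Every closed point of $W$ is the center of some $E$, so the $G_s$ have no common point.
\end{proof}

\section{Stable reduction}\label{sec:stable}

\subsection{Wall and chamber structure}
For a tail with $a_Z<1$, put $s_Z=\min\big(1,(1-a_Z)/\mu_Z\big)$, which we read as $1$ if $\mu_Z=0$. By \eqref{eq:age}, this is an affine function of $\cA$ on each cell where $a_Z<1$.

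\begin{prop}\label{prop:affine}
For fixed $E$, the right side of \eqref{eq:formula} is an affine function of $\cA$ on the closure of each cell.
\end{prop}
\begin{proof}
By continuity it suffices to consider the cell itself. Work near a closed point of the center of $E$ on $C$. The tails through this point with $a_Z<1$ form a chain $Z_1\supset\dots\supset Z_b$, which depends only on the cell. Put $s_0=0$, $s_i=s_{Z_i}$ and $s_{b+1}=1$, so that $s_0\le\dots\le s_{b+1}$. Put $e_i=\ord_Ef^*[Z_i]$. The function of $s$ in \eqref{eq:formula} is convex. Its slope on $[s_i,s_{i+1}]$ is $c_i=\ord_ES-\sum_{j>i}\mu_{Z_j}e_j$, which does not depend on $\cA$. Hence its minimum is
\[
\sum_{i=1}^b(1-a_{Z_i})e_i+\sum_{i=0}^b(s_{i+1}-s_i)\min(c_i,0).\qedhere
\]
\end{proof}

In the next two statements we do not assume that the twisted model exists over $T$.

\begin{cor}\label{cor:cells}
Suppose that $\cA$ is realized over $T$.
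\begin{enumerate}[label=(\alph*)]
\item Let $\cA=\theta\cA'+(1-\theta)\cA''$ with $0<\theta<1$, where $\cA'$ and $\cA''$ lie in the closure of one cell and are realized over $T$. Then $H_\cA=\theta H_{\cA'}+(1-\theta)H_{\cA''}$, and $X_\cA\dashrightarrow X_{\cA'}$ is a morphism.
\item Every $\cA'$ in the cell of $\cA$ is realized over $T$, with $X_{\cA'}=X_\cA$ and $C_{\cA'}=C_\cA$.
\end{enumerate}
\end{cor}
\begin{proof}
The identity in (a) can be checked after an alteration, where it is Proposition \ref{prop:affine}. Both terms on its right side are nef over $T$. So on a common model, a curve contracted in $X_\cA$ is contracted in $X_{\cA'}$, and Lemma \ref{lem:zmt} applies.

In (b), part (a) gives morphisms in both directions over a suitable alteration, so $X_\cA=X_{\cA'}$ there. The divisors $\Delta_\cA$ and $\Delta_{\cA'}$ on $X_\cA$ have the same support, so $(X_\cA,\Delta_{\cA'})$ is stable over $T$ by \ref{F1}. Stability of the weighted curve depends only on the signs of the numbers $a_i$ and $\sum_{i\in I}a_i-1$, which are constant on the cell.
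\end{proof}

\subsection{The map to the base curve}

\begin{prop}\label{prop:fibration}
If $\cA$ is realized over $T$, then the elliptic fibration and its section extend to morphisms $f_\cA:X_\cA\to C_\cA$ and $\iota:C_\cA\to X_\cA$.
\end{prop}
\begin{proof}
First assume that the twisted model exists. Let $\Gamma\subset W$ be a curve contracted in $X_\cA$, and choose $s$ with $\Gamma\not\subset G_s$. By \eqref{eq:G} and Lemma \ref{lem:curve},
\[
0=H_\cA\cdot\Gamma\ \ge\ P(s)\cdot f_*\Gamma\ \ge\ P(0)\cdot f_*\Gamma .
\]
So $\Gamma$ is contracted in $C_\cA$, and Lemma \ref{lem:zmt} gives $f_\cA$. The strict transform $S_W$ of $S$ lies in $G_s$ for all $s>0$, so it is disjoint from $G_0$. Thus $H_\cA\sim_\Q f^*P(0)$ on $S_W$. Lemma \ref{lem:zmt}, applied to $S_W\to C_\cA$, gives $\iota$, and
\begin{equation}\label{eq:adjunction}
\iota^*H_\cA\sim_\Q K_{C_\cA/T}+\textstyle\sum a_ip_i .
\end{equation}

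In general, both maps are morphisms over some alteration $\widetilde T$. Let $\Gamma\subset\widetilde T$ be a complete curve over a point $t\in T$. Both families are products over $\Gamma$. For $c\in C_{\cA,t}$, the divisor \eqref{eq:adjunction} has degree zero on $\{c\}\times\Gamma$. So $\iota$ maps this curve onto $\{\xi\}\times\Gamma$ for some $\xi\in X_{\cA,t}$, and $f_\cA$ maps $\{\xi\}\times\Gamma$ to the point $c$ of $C_\cA$. As $X_{\cA,t}$ is connected, all the curves $\{\xi'\}\times\Gamma$ are numerically equivalent, so each maps to a point of $C_\cA$. By Lemma \ref{lem:zmt}, both morphisms descend to $T$.
\end{proof}

\subsection{The stable limits}
Assume that the twisted model exists and that $\cA$ is realized over $T$. For a component $v$ of $C_t$, let $X_v$ be the normalization of the component of $X_t$ over $v$. Let $S_v$ be its section. If a tail $Z$ is attached to $v$, let $E_Z\subset X_v$ be the reduced fiber over the attaching point.

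\begin{prop}\label{prop:limits}
The components of $X_{\cA,t}$ correspond to the components $v$ with $d_v(1)>0$. The normalization of such a component is obtained from $X_v$ as follows.
\begin{enumerate}[label=(\roman*)]
\item For each tail $Z$ attached to $v$ with $\mu_Z>0$ and $a_Z<1$, make a weighted blowup at $S_v\cap E_Z$. It depends only on $\mu_Z$, and has one exceptional curve $A_Z$.
\item If in addition $a_Z+\mu_Z\le1$, contract the strict transform of $E_Z$.
\item If $d_v(0)=0$, contract the strict transform of $S_v$.
\end{enumerate}
\end{prop}

In the terminology of \cite{AB21}, step (i) creates intermediate fibers, step (ii) creates Weierstrass fibers, and step (iii) creates pseudoelliptic components.

\begin{proof}
Pulling back to a general curve through $t$, we may assume that $T$ is a smooth curve. Let $E$ be a component of $X_{\cA,t}$. By Lemma \ref{lem:poles}(a) we have $\ord_EM\le0$. So some section of $mH_\cA$, viewed as a section of $mH$, does not vanish on the center of $E$ in $X$. Hence $X\dashrightarrow X_\cA$ is defined at the generic point of this center, and the center is a component of $X_t$. It remains to study $H_\cA$ on the normalized strict transform $W_v$ of each $X_v$.

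Let $[s_v,1]$ be the interval on which the multiplicity of $N(s)$ along $v$ is least. Then $G_s$ contains $W_v$ exactly when $s<s_v$. So the restrictions of the $G_s$ with $s\ge s_v$ to $W_v$ are effective and have no common point.

\emph{Case $d_v(1)=0$.} If $s_v=1$, then $G_1$ misses $W_v$, so $H_\cA\equiv0$ on $W_v$. Suppose that $s_v<1$. For $s\ge s_v$, the effective divisor $N(s)-N(1)$ does not contain $v$. Its degree on $v$ is $-(1-s)\lambda_v$, because $d_v(s)=d_v(1)=0$. Hence $\lambda_v=0$, and $G_s=G_1+(1-s)(S'-S_v)$ on $W_v$. These divisors are effective and have no common point, so $G_1=(1-s_v)S_v$ on $W_v$. Since $S_v^2=-\lambda_v=0$, we get $H_\cA^2\cdot W_v=0$. In both situations $W_v$ is contracted.

\emph{Case $d_v(1)>0$.} By Lemma \ref{lem:curve}(a), the component $v$ lies in a light tail exactly for $s<s_v$. By continuity, $d_v(s_v)=d_v(0)$ and $s_v<1$.

We claim that $s_Z>s_v$ for every tail $Z$ attached to $v$ with $a_Z<1$. This is clear if $s_v=0$. Otherwise $v$ is the root of a tail $Z_0\supset Z$ with $w_{Z_0}(s_v)=1$. If $w_Z(s_v)\ge1$, then $w_{Z_0}-w_Z$ vanishes identically, since its coefficients are nonnegative. Then \eqref{eq:degree} gives $d_v(1)=0$, a contradiction.

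Now let $q\in v$, and let $Z$ be the tail attached at $q$; if there is none, read $w_Z=1$. Because the restricted $G_s$ have no common point, near the fiber over $q$ we have
\[
M|_{W_v}=\min_{s\ge s_v}\Big(sS_v+\big(1-w_Z(s)\big)_+f^*q\Big),
\]
with the minimum taken along each divisor over $X_v$. This is the pullback of a $\Q$-Cartier divisor on $X_v$, unless $\mu_Z>0$ and $a_Z<1$. In that case it differs from such a pullback by
\[
(s_Z-s_v)\min(S_v,\ \mu_Zf^*q).
\]
At the point $S_v\cap E_Z$ the pair $(X_v,S_v+E_Z)$ is a cyclic quotient of a plane with its two axes. So the last expression is a positive multiple of the exceptional curve $A_Z$ of a weighted blowup. Thus $H_\cA$ descends to the blowup in (i), and $H_\cA\cdot A_Z>0$. We find its degree on the remaining curves from \eqref{eq:G}.
\begin{itemize}
\item A curve that dominates $v$, other than $S_v$, is not contained in $G_1$. Its degree is at least $d_v(1)>0$.
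\item The strict transform of $S_v$ lies in $G_s$ for $s>s_v$, so it misses $G_{s_v}$. Its degree is $d_v(s_v)=d_v(0)$.
\item A fiber as in (ii) lies in $G_s$ for $s<1$, so it misses $G_1$. Its degree is zero.
\item Any other fiber is not contained in $G_s$ for some $s<1$, and it meets $S'$. Its degree is positive because $G_s\ge(1-s)S'$.
\end{itemize}
So $W_v$ is not contracted, and the curves of degree zero are exactly those in (ii) and (iii).
\end{proof}

\section{Reduction morphisms}\label{sec:reduction}

The next theorem holds in any dimension, and its proof uses only Section \ref{sec:prelim}.

\begin{theorem}\label{thm:descent}
Let $(X,\Delta)\to T$ be a stable family with normal generic fiber. Let $(X'_k,\Delta'_k)$ be a normal stable pair over $k$, birational to $X_k$, such that
\[
H^0\big(X'_k,m(K_{X'_k}+\Delta'_k)\big)\subset H^0\big(X_k,m(K_{X_k}+\Delta_k)\big)
\]
for all sufficiently divisible $m$. Then $(X'_k,\Delta'_k)$ extends to a stable family over $T$.
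\end{theorem}
\begin{proof}
By \ref{F2}, it extends to a stable family $(\widetilde X,\widetilde\Delta)$ over an alteration $h:\widetilde T\to T$. Let $V_m$ on $T$ and $\widetilde V_m$ on $\widetilde T$ be the direct images of $m(K_{X/T}+\Delta)$ and $m(K_{\widetilde X/\widetilde T}+\widetilde\Delta)$. Choose $m_0$ so that, for all positive multiples $m$ of $m_0$, both divisors are relatively very ample and both direct images are vector bundles compatible with base change.

\emph{Step 1: $\widetilde V_m$ is a subbundle of $h^*V_m$.} Lemma \ref{lem:poles}(b) gives an inclusion of sheaves $\widetilde V_m\to h^*V_m$. Over a dense open subset of $\widetilde T$, the fibers of both families are normal and the birational map restricts to them. Every closed point of $\widetilde T$ lies on a curve that meets this open set. On the normalization of such a curve, Lemma \ref{lem:poles}(b) shows that the pulled back map is injective with torsion free cokernel. So $\widetilde V_m\to h^*V_m$ is injective on every fiber.

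\emph{Step 2: the subbundle descends.} It defines a morphism $\gamma$ from $\widetilde T$ to a Grassmann bundle of $V_m$. Let $\Gamma\to\widetilde T$ be a map from a smooth projective curve into a fiber of $h$. The Pl\"ucker bundle has degree $-\deg(\widetilde V_m|_\Gamma)$ on $\Gamma$, and this is at most zero by \ref{F3}. So $\gamma$ is constant on $\Gamma$. At the generic point, $\gamma$ is given by a subspace defined over $k$. By Lemma \ref{lem:zmt}, we conclude that $\widetilde V_m=h^*V'_m$ for a subbundle $V'_m\subset V_m$.

\emph{Step 3: the family descends.} The $V'_m$ form a graded subalgebra of $\bigoplus V_m$. It is finitely generated, since this can be checked on fibers. Let $X'$ be its $\Proj$, with $\cO(1)$ corresponding to $m_0$. Then $X'$ is flat over $T$, its generic fiber is $X'_k$, and $X'\times_T\widetilde T=\widetilde X$. Its fibers are reduced and $S_2$, so $X'$ is normal.

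Let $U\subset X'$ be the locus where the fibers are Gorenstein. Its complement has codimension at least two in each fiber. On $U$, the sheaf $\omega_{X'/T}$ is invertible and compatible with base change. The generic fiber provides a rational section of $\cO(1)\otimes\omega_{X'/T}^{-m_0}$ on $U$. Its pullback over $\widetilde T$ is regular, with divisor $m_0\widetilde\Delta$. So the section is regular, by normality. Let $m_0\Delta'$ be the closure of its divisor. Then $m_0(K_{X'/T}+\Delta')\sim\cO(1)$, and the fibers of $(X',\Delta')$ are those of $(\widetilde X,\widetilde\Delta)$. Hence $(X',\Delta')\to T$ is stable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, except for part (3)]
Choose a projective normal variety with function field $k$, and an alteration $T$ of it over which $\cA$ is realized. Proposition \ref{prop:fibration} gives a dominant morphism $T\to\cE_\cA$. It is surjective because $\cE_\cA$ is separated. So $\cE_\cA$ is proper.

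Now let $T\to\cE_\cB$ be an \'etale morphism from a variety. The generic fiber of the induced family is the log canonical model of its own marked minimal Weierstrass fibration. So $\cB$ is realized over $T$. If $\cA$ lies in the cell of $\cB$, then $\cA$ is realized over $T$ by Corollary \ref{cor:cells}(b). If $\cA\le\cB$, then $R_m(\cA)\subset R_m(\cB)$, and $\cA$ is realized over $T$ by Theorem \ref{thm:descent} and \ref{F4}.

In either case, Proposition \ref{prop:fibration} gives a morphism $T\to\cH_\cA$. It dominates the closure in Definition \ref{def:moduli}, so it lifts to the normalization $\cE_\cA$. The construction is functorial on generic fibers, and isomorphisms of generic fibers extend uniquely. Therefore these morphisms glue to $\rho:\cE_\cB\to\cE_\cA$, and the maps $X_\cB\dashrightarrow X_\cA$ glue to $\cU_\cB\dashrightarrow\rho^*\cU_\cA$.

Within a cell only the coefficients change, so exchanging $\cA$ and $\cB$ gives the inverse. This proves (1). If $\cA\le\cB$, then $C_\cA$ is Hassett's reduction of $C_\cB$. This proves (2).
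\end{proof}

\begin{remark}\label{rem:small}
Theorem \ref{thm:descent} does not require $2g-2+\sum a_i>0$. If the base curve is omitted from the definition of $\cE_\cA$, the same proof gives $\rho$ for every $\cA\le\cB$ such that $X_{\cA,k}$ is a surface. This includes the weights at which the whole section is contracted.
\end{remark}

\section{Contractions and flipping walls}\label{sec:flips}

Let $\cA\le\cB$ be admissible, and suppose that $\cB$ is realized over $T$. Then so is every rational point $\cA_0$ of the segment from $\cB$ to $\cA$. Put $\cA_\pm=\cA_0\pm\epsilon(\cB-\cA)$ for a small rational $\epsilon>0$. At an endpoint we use only the one of these that lies on the segment. Write $X_0,X_\pm$ and $H_0,H_\pm$ for the corresponding families and divisors. Corollary \ref{cor:cells}(a) gives birational morphisms
\[
X_+\xrightarrow{\ \phi_+\ }X_0\xleftarrow{\ \phi_-\ }X_- .
\]
To describe them on fibers, we may pass to an alteration over which the twisted model exists. Call a tail \emph{moving} if $a_Z$ is not constant along the segment. In the statement below, $a_Z$ and $d_v$ are evaluated at $\cA_0$.

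\begin{theorem}\label{thm:steps}
On each fiber, $\phi_-$ contracts exactly the curves $A_Z$ with $Z$ moving and $a_Z=1$. The morphism $\phi_+$ contracts exactly the following, whenever they occur in that fiber of $X_+$:
\begin{enumerate}[label=(\Roman*)]
\item the curve $E_Z$, where $Z$ is moving, $\mu_Z>0$ and $a_Z+\mu_Z=1$;
\item the curve $S_v$, where $v$ is the root of a moving tail with $a_Z=1$;
\item the whole component over $v$, where $v$ is the root of a moving tail with $a_Z+\mu_Z=1$;
\item if a weight drops to zero at $\cA_0$, any further curve $S_v$ with $d_v(0)=0$ and any further component with $d_v(1)=0$.
\end{enumerate}
Suppose that $\cA_0$ is not an endpoint. Then $\phi_-$ is small. The log canonical divisor of weight $\cA_-$ is $\Q$-Cartier and $\phi_+$-antiample on $X_+$, and it is $\phi_-$-ample on $X_-$. Moreover:
\begin{enumerate}[label=(\alph*)]
\item If no moving tail has $a_Z=1$, then $\phi_-$ is an isomorphism, and the exceptional locus of $\phi_+$ is empty or of pure codimension one.
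\item If neither \textup{(I)} nor \textup{(III)} occurs, then $\phi_+$ is small, and $X_+\dashrightarrow X_-$ is its log flip.
\end{enumerate}
\end{theorem}
\begin{proof}
We compare the descriptions in Proposition \ref{prop:limits}. The conditions $d_v(1)=0$, $d_v(0)=0$ and $a_Z+\mu_Z\le1$ are closed, and they persist when the weights decrease. So they are the same at $\cA_0$ and at $\cA_-$. Only the condition $a_Z<1$ can change, and this describes $\phi_-$.

Between $\cA_+$ and $\cA_0$, the condition $a_Z<1$ does not change, while the other three may begin to hold. The condition $a_Z+\mu_Z\le1$ gives (I). Suppose that $d_v(s)$ is positive at $\cA_+$ and zero at $\cA_0$, where $s$ is $0$ or $1$. Consider the cases in the proof of Lemma \ref{lem:curve}(a). If $2g_v+h\ge2$, then \eqref{eq:degree} can drop to zero only if a weight does. Otherwise $v$ is the root of a tail $Z$, and $d_v(s)=w_Z(s)-1$. Conversely, $d_v(s)=0$ whenever $v$ is the root of a tail with $w_Z(s)=1$. This gives (II), (III) and (IV).

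Now suppose that $\cA_0$ is not an endpoint. Then (IV) does not occur, and no moving marked point has weight one. So the curves contracted by $\phi_-$, and those in (II), lie over a proper closed subset of $T$. They sweep out loci of codimension at least two.

On $X_+$, the log canonical divisor depends affinely on the weights. By Corollary \ref{cor:cells}(a) it equals $\phi_+^*H_0$ at $\cA_0$. So at $\cA_-$ it equals $2\phi_+^*H_0-H_+$, which is $\Q$-Cartier and $\phi_+$-antiample. On $X_-$ it is the relatively ample divisor $H_-$. This proves (b).

In (a), the morphism $\phi_-$ is finite and birational, so it is an isomorphism. The $\Q$-Cartier divisor
\[
(K_{X_+/T}+\Delta_{\cA_-})-\phi_+^*H_-
\]
is then $\phi_+$-exceptional and $\phi_+$-antiample. It is effective by the negativity lemma \cite[Lemma 3.39]{KM98}. It therefore contains every contracted curve, so its support is the exceptional locus.
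\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
The segment meets finitely many cells, and the family is constant on each by Corollary \ref{cor:cells}(b). Apply Theorem \ref{thm:steps} over \'etale charts of $\cE_\cB$, at each point where the cell changes. If the walls crossed there have $0<c<1$, we are in case (a). If they have $c=1$, then (I) does not occur, so we are in case (b) unless a component collapses.
\end{proof}

Case (I) with $Z$ a marked point is a wall of type $\wi$ in \cite{AB21}. Cases (II) and (III) are the walls of types $\wii$ and $\wiii$. The flip in (b) replaces curves $S_v$ by curves $A_Z$, and it is the flip of La Nave.

\appendix
\section{Invariance of log plurigenera}\label{app}

The main technical tool of \cite{AB21} is its Theorem 1.3, which is a special case of the statement below. The argument is known; compare \cite[Theorem 6.14]{Fuj14} and \cite{Inc20,MZ23}.

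\begin{prop}
Let $\pi:(X,\Delta)\to B$ be a locally stable family of surfaces over a reduced scheme of finite type, with $K_{X/B}+\Delta$ nef over $B$. If $L=m(K_{X/B}+\Delta)$ is Cartier and $m\ge1$, then every $R^i\pi_*\cO_X(L)$ is locally free and compatible with base change.
\end{prop}
\begin{proof}
By Grauert's theorem, it suffices to show that the numbers $h^i(X_b,L_b)$ are locally constant. So we may assume that $B$ is a smooth curve. By \ref{F1}, every component and every log canonical center of $(X,\Delta)$ dominates $B$. By abundance for slc threefolds \cite{KMM94,HX16}, the divisor $L-(K_X+\Delta)$ is semiample over $B$. Under these two conditions, \cite[Theorem 1.12]{Fuj14} says that each $R^i\pi_*\cO_X(L)$ is torsion free. Hence these sheaves are all locally free, and the $h^i$ are constant.
\end{proof}

\end{document}
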